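\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Factorization method for interfering decay chains of unstable particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known factorized formulae for processes with unstable particles describe one decay chain at a time. We extend them to coherent sums of chains whose resonances are formed by different final particles. For a three-particle decay with arbitrary spins and nonzero masses, the interference is a single series of products of moments, one moment for each chain. The coefficients are $\sin n\theta/n$, where $\theta$ depends only on the external masses. The result is exact for any widths, with standard or smeared-mass propagators. We derive a similar formula for resonance pairs decaying into four massless particles. Truncation errors are bounded, and the method is applied to Breit--Wigner resonances and to $H\to ZZ\to4e$.
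\end{abstract}

\maketitle

\section{Introduction}

Many hadrons, as well as the $W$ and $Z$ bosons, are too wide to be treated as stable. The final state of a process with such unstable particles (UP) can often be reached in several ways. In a three-pion decay the $\rho$ meson may be formed by different pairs of pions, and in $H\to ZZ\to4e$ there are two pairings of the leptons. We call such decay chains \emph{crossed}. Their amplitudes interfere, and for wide resonances the interference need not be small.

For one chain, finite-width effects can be described in a factorized form. Kuksa \cite{K} showed that, in the model of UP with a smeared mass,
\begin{equation}\label{conv}
\Gamma(\Phi\to cR\to cX)=\int ds\;\Gamma(\Phi\to cR(s))\,
\frac{\sqrt s\,\Gamma(R(s)\to X)}{\pi|P_R(s)|^2},
\end{equation}
where $P_R$ is the denominator of the propagator. That work treats spins $0$, $1/2$ and $1$ with the simplest vertices. Kuksa and Volchanskiy \cite{KV1,KV2} extended it to any spin, arbitrary vertices and branching chains. Their method retains one assumption of the narrow-width approximation (NWA), namely that non-factorable terms are small. The interference of crossed chains is such a term. It is also left out of the proof by Uhlemann and Kauer \cite{UK} that the error of the NWA is of first order in the width.

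Chakrabortty et al.\ \cite{CKMS} include interference in their algorithm for cascades, but it remains a joint mass and angular integral over both propagators. The same angular dependence obstructs the analytic integration of $H\to4e$ in Ref.~\cite{CV}. Special three-particle integrals are known in terms of elliptic functions. These include the phase volume \cite{DD} and the overlap of two scalar pole propagators, which is a cut of the two-loop kite diagram \cite{Br,kite}. Those results do not cover general line shapes.

In this work we include the interference of crossed chains exactly, for arbitrary line shapes and resonance spins. Section 2 gives the factorized formula for a three-particle decay. Section 3 treats resonance pairs, scattering and longer chains. In Section 4 we discuss accuracy and applications. The proofs are in Appendices 1 and 2.

Several tools are borrowed. The parametrization of the Dalitz boundary is the one used for the Poncelet and Darboux porisms and for the string equation \cite{BZ,Iz}. The nonrelativistic analogue of our three-particle coefficients is the $S$-wave Raynal--Revai coefficient \cite{RR}. Massless phase space is related to Grassmann harmonics \cite{HM}, and the case $\nu=0$ of Eq.~(\ref{four}) below can be read as the product formula for the spherical functions of Ref.~\cite{BK}. To our knowledge, the factorized formulae for relativistic widths obtained here are new.

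\section{Factorization effect for crossed decay chains}

In this section we consider a particle $\Phi$ of mass $M$ and spin $J$ which decays into three particles. Their spins are arbitrary, their masses $m_k$ are positive, and $m_1+m_2+m_3<M$. The labels $(i,j,k)$ are a permutation of $(1,2,3)$, and $s_k=(p_i+p_j)^2$. The amplitude is
\begin{equation}\label{amp}
\mathcal M=\mathcal M_1+\mathcal M_2+\mathcal M_3,\qquad
\mathcal M_k=\sum_\alpha F_{k\alpha}(s_k)\,V_{k\alpha}.
\end{equation}
The sum over $\alpha$ is finite. Each $V_{k\alpha}$ is a Lorentz-invariant contraction of the external wave functions with a polynomial in the momenta. The $F_{k\alpha}$ are arbitrary square-integrable functions.

Any finite set of resonances of any spin gives an amplitude of this form. Denominators, mixing, vertex form factors and the powers of $\sqrt{s_k}$ in the model numerators of Refs.~\cite{K,KV2} all go into $F_{k\alpha}$. Polynomial contact terms are included too.

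The width is an integral over the Dalitz region $D$:
\begin{gather}
\Gamma=\sum_k\Gamma_{kk}+\sum_{i<j}\Gamma_{ij},\qquad
\mathcal N=\frac{S}{256\pi^3M^3(2J+1)},\notag\\
\Gamma_{kk}=\mathcal N\iint_D\sum_{\rm spins}|\mathcal M_k|^2ds_1ds_2,\qquad
\Gamma_{ij}=2\mathcal N\,{\rm Re}\iint_D\sum_{\rm spins}\mathcal M_i\mathcal M_j^*\,ds_1ds_2,
\end{gather}
where $S$ is the factor for identical particles.

The spin sums of massive external particles are polynomial in their momenta. Since only three momenta are independent, $\sum_{\rm spins}V_{i\alpha}V^*_{j\beta}$ is a polynomial in two of the invariants. Hence $\Gamma_{kk}$ reduces to a one-dimensional integral. For one resonance with the model propagator it is Eq.~(\ref{conv}). In the crossed terms, collecting monomials gives a finite sum
\begin{equation}\label{spin}
\sum_{\rm spins}\mathcal M_i\mathcal M_j^*=\sum_a f^{ij}_a(s_i)\,g^{ij}_a(s_j)^* .
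\end{equation}
The two chains are now coupled only through the boundary of $D$.

To remove this coupling we introduce, in channel $k$, the four points
\begin{equation}
e_1=(m_i-m_j)^2,\quad e_2=(m_i+m_j)^2,\quad e_3=(M-m_k)^2,\quad e_4=(M+m_k)^2
\end{equation}
and the quartic $Q_k(s)=\prod_{a=1}^4(s-e_a)$. The physical interval is $[e_2,e_3]$, and the section of $D$ at $s_k=s$ has length $w_k(s)=\sqrt{Q_k(s)}/s$. The following constants are the same in all channels:
\begin{gather}
\Delta=(M+m_1+m_2+m_3)\prod_{k=1}^3(M+m_k-m_i-m_j),\notag\\
\kappa^2=1-\frac{16Mm_1m_2m_3}{\Delta},\qquad T=\frac{2K}{\sqrt\Delta}.
\end{gather}
Here $K$ is the complete elliptic integral of modulus $\kappa$. We define an angular variable $\varphi_k\in[0,\pi]$ and a constant angle $\theta_k\in(0,\pi)$ by
\begin{equation}\label{angles}
\varphi_k(s)=\frac\pi T\int_{e_2}^{s}\frac{ds'}{\sqrt{Q_k(s')}},\qquad
{\rm sn}^2\Big(\frac{K\theta_k}{\pi},\kappa\Big)=\frac{(M+m_k)^2-(m_i+m_j)^2}{(M+m_k)^2-(m_i-m_j)^2}.
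\end{equation}
The moments of a function in channel $k$ are
\begin{equation}
A^{(k)}_n[f]=\int_{e_2}^{e_3}f(s)\,\sin n\varphi_k(s)\,ds,\qquad n=1,2,\dots
\end{equation}

In Appendix 1 we prove that $D$ is exactly the set on which $\varphi_i$, $\varphi_j$ and $\theta_k$ are the sides of a spherical triangle. As a consequence, for all integrable $f$ and $g$,
\begin{equation}\label{key}
\iint_D f(s_i)\,g(s_j)^*\,ds_ids_j=\frac4\pi\sum_{n=1}^\infty\frac{\sin n\theta_k}{n}\,A_n^{(i)}[f]\,A_n^{(j)}[g]^* .
\end{equation}
Together with Eq.~(\ref{spin}) this gives our main result, the complete width in factorized form:
\begin{equation}\label{main}
\boxed{\;\Gamma=\sum_k\Gamma_{kk}+\frac{8\mathcal N}{\pi}\sum_{i<j}\sum_{n=1}^\infty\frac{\sin n\theta_k}{n}\;{\rm Re}\sum_aA^{(i)}_n[f^{ij}_a]\,A^{(j)}_n[g^{ij}_a]^*\;}
\end{equation}
Every integral in Eq.~(\ref{main}) is one-dimensional and contains the propagators of one channel only. An expansion in generic bases would instead give a double series with a full matrix of phase-space integrals.

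The angles satisfy
\begin{equation}\label{sumrule}
\theta_1+\theta_2+\theta_3=2\pi .
\end{equation}
For equal final masses $\theta_k=2\pi/3$ at every $M$, so every third moment drops out.

When all particles are scalar and each channel has one resonance, Eq.~(\ref{spin}) has a single term $f_if_j^*$. For distinguishable particles,
\begin{equation}
\sqrt{\mathcal N}\,f_k(s)=\frac{e^{i\delta_k(s)}}{P_k(s)}
\left[\frac{\Gamma(\Phi\to kR_k(s))\,\sqrt s\,\Gamma(R_k(s)\to ij)}{\pi w_k(s)}\right]^{1/2},
\end{equation}
where $\delta_k$ is the phase of the product of the two vertices. The interference is therefore fixed by the two-particle widths which enter Eq.~(\ref{conv}), the denominators and these phases.

As an example with spin, take a pseudoscalar decaying into three pions of mass $m$ through $\rho\pi$. Then $\mathcal M_1=F_1(s_1)(s_2-s_3)$, and cyclically. With $y_k=s_k-M^2/3-m^2$ we have $\mathcal M_1\mathcal M_2^*=-F_1F_2^*(2y_1^2+5y_1y_2+2y_2^2)$, so
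\begin{align}
\Gamma_{12}=-\frac{8\mathcal N}{\pi}\sum_n\frac{\sin(2\pi n/3)}{n}\,{\rm Re}\big\{&2A_n[y^2F_1]A_n[F_2]^*+5A_n[yF_1]A_n[yF_2]^*\notag\\
&+2A_n[F_1]A_n[y^2F_2]^*\big\}.
\end{align}

\section{Factorization effect in more complicated processes}

We now consider two interfering pair decays,
\begin{equation}
\Phi\to R_1R_2\to(12)(34),\qquad \Phi\to R_3R_4\to(14)(23).
\end{equation}
The final particles are massless scalars or spin-$1/2$ fermions, while $\Phi$ and the resonances have any spins. As in Eq.~(\ref{amp}), each amplitude is a finite sum of polynomial structures multiplied by square-integrable functions of its two resonance masses. The third pairing is obtained by relabelling.

Let $s_{ab}=(p_a+p_b)^2$, and let $\langle\cdots\rangle$ be the average over four-particle phase space. The width is
\begin{equation}
\Gamma=\frac{SM^3}{49152\,\pi^5(2J+1)}\Big\langle\sum_{\rm spins}|\mathcal M|^2\Big\rangle .
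\end{equation}
We put $\zeta=\sqrt{s_{12}s_{34}}$ and $\zeta'=\sqrt{s_{14}s_{23}}$, and define an angle $\chi$ by
\begin{equation}\label{chi}
s_{13}s_{24}=\zeta^2+\zeta'^2+2\zeta\zeta'\cos\chi .
\end{equation}
Appendix 2 shows that, for any spins, the interference is a finite sum of terms $\langle f(s_{12},s_{34})\,g(s_{14},s_{23})^*\cos\nu\chi\rangle$ with integers $\nu\ge0$.

To factorize these terms we write
\begin{equation}
s_{12}=M^2x_1x_2,\qquad s_{34}=M^2(1-x_1)(1-x_2),\qquad 0<x_2<x_1<1 .
\end{equation}
The associated Legendre functions
\[
h^\nu_l(x)=\Big[\frac{(2l+1)(l-\nu)!}{(l+\nu)!}\Big]^{1/2}P_l^\nu(2x-1),\qquad l\ge\nu,
\]
are orthonormal on $[0,1]$. For $l>m\ge\nu$ the moments are
\begin{equation}\label{Bmom}
B^\nu_{lm}[f]=\frac{\sqrt{12}}{M^4}\iint f\,\big[h^\nu_l(x_1)h^\nu_m(x_2)-h^\nu_m(x_1)h^\nu_l(x_2)\big]\,ds_{12}\,ds_{34},
\end{equation}
where the integral runs over $\sqrt{s_{12}}+\sqrt{s_{34}}<M$. Then, for all square-integrable $f$ and $g$,
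\begin{gather}
\boxed{\;\big\langle f(s_{12},s_{34})\,g(s_{14},s_{23})^*\cos\nu\chi\big\rangle=\sum_{l>m\ge\nu}c_{lm}\,B^\nu_{lm}[f]\,B^\nu_{lm}[g]^*\;}\label{four}\\
c_{lm}=\frac{(-1)^m-(-1)^l}{(l-m)(l+m+1)} .\label{clm}
\end{gather}
The coefficients do not depend on $\nu$, and they vanish for even $l-m$. The five-dimensional interference integral is thus reduced to integrals over the two masses of a single chain. This is the same number of integrations as in the double convolution formula of Ref.~\cite{K}, which has no interference.

Both results can be inserted into larger processes. It was proved in Ref.~\cite{KV2} that, if $R$ has the model propagator, Eq.~(\ref{conv}) and
\begin{equation}
\sigma(ab\to R\to X)=\frac{16\pi(2J_R+1)\,s^2}{(2J_a+1)(2J_b+1)\,\lambda(s,m_a^2,m_b^2)}\,
\frac{\Gamma(R(s)\to ab)\,\Gamma(R(s)\to X)}{|P_R(s)|^2}
\end{equation}
hold for any spin of $R$ and any vertex $R\to X$. Here $\lambda$ is the K\"all\'en function. We may take this vertex to be a sum of crossed chains. Its width is then given by Eq.~(\ref{main}) or (\ref{four}) with $M^2=s$. In the same way, a final particle in Eq.~(\ref{main}) may be a model UP, provided that its decay products are distinguishable from the other particles.

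\section{Accuracy and phenomenology of the method}

We first consider the truncation of the series. In channel $k$ put $\|f\|^2=\int|f|^2\sqrt{Q_k}\,ds=\iint_Ds_k|f|^2ds_1ds_2$. Keeping the terms with $n\le N$ in Eq.~(\ref{key}) leaves an error $E_N$ with
\begin{equation}\label{upper}
|E_N|\le\frac{2T}{\pi(N+1)}\,\|f\|\,\|g\| .
\end{equation}
For particles with spin, this applies to each term of Eq.~(\ref{spin}). For scalars it gives
\begin{equation}
\big|\Gamma_{ij}-\Gamma_{ij}^{(N)}\big|\le\frac{4T\sqrt{\bar s_i\bar s_j}}{\pi(N+1)}\sqrt{\Gamma_{ii}\Gamma_{jj}},
\end{equation}
where $\bar s_k$ is the mean of $s_k$ in chain $k$ taken alone. The bound holds for every line shape and width.

The order $1/N$ cannot be improved. Any approximation to the left side of Eq.~(\ref{key}) by $N$ products $U_a[f]\,\tilde U_a[g]^*$ of linear functionals has an error of at least
\begin{equation}\label{lower}
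\frac{T\sin\theta_k}{\pi(2N+1)}\,\|f\|\,\|g\|
\end{equation}
for some nonzero $f$ and $g$. In particular, no finite sum of products is exact for all line shapes. Both bounds are proved in Appendix 1.

Smooth line shapes converge faster. Suppose that $f$ and $g$ have three continuous derivatives with respect to $\varphi$ on $[0,\pi]$, which allows a square-root threshold at $e_2$. Since $ds/d\varphi$ vanishes at both ends, three integrations by parts give $A_n=O(n^{-3})$. Hence $E_N=O(N^{-6})$.

For pair decays, $(l-m)(l+m+1)\ge2l$ gives $|c_{lm}|\le1/l$. By Bessel's inequality, keeping $l\le N$ in Eq.~(\ref{four}) leaves an error of at most
\begin{equation}
\frac{1}{N+1}\sqrt{\langle|f|^2\rangle\langle|g|^2\rangle}.
\end{equation}
For $N\ge\nu$ the mode $(l,m)=(N+1,N)$ attains this value.

Next we consider Breit--Wigner propagators, for which the moments have a closed form. Let $K'$ be the complementary elliptic integral and $\xi=e^{-\pi K'/K}$. For a pole at $\mu_k=M_k^2-i\gamma_k$, where $\gamma_k>0$ is mass times width, put $z_k=e^{-i\varphi_k(\mu_k)}$. Then $\xi<|z_k|<1$, and (Appendix 1)
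\begin{equation}\label{BW}
A^{(k)}_n\Big[\frac1{s-\mu_k}\Big]=\pi\,\frac{z_k^n+\xi^{2n}z_k^{-n}-2\xi^n\cos n\theta_k}{1-\xi^{2n}} .
\end{equation}
Expansion in $1/\mu_k$ gives the moments of powers of $s$, and polynomial division then gives those of $s^l/(s-\mu_k)$. Thus all moments are explicit for pole propagators with polynomial numerators and vertices.

As a check, the leading term in $1/\mu_k$ is $A_n^{(k)}[1]=2\pi^2n\,\xi^n\sin n\theta_k/[T(1-\xi^{2n})]$. Equation~(\ref{key}) then gives
\begin{equation}
{\rm Area}(D)=\frac{16\pi^3}{T^2}\sum_{n=1}^\infty\frac{n\,\xi^{2n}}{(1-\xi^{2n})^2}\,\sin n\theta_1\sin n\theta_2\sin n\theta_3 .
\end{equation}
This is symmetric in the three particles, as it must be, although Eq.~(\ref{key}) singles out one of them.

For two poles, the slowly converging part of the series can be summed. Write the right side of Eq.~(\ref{BW}) as $\pi(z_k^n+r_n)$. Since $|z_k|^n+|z_k|^{-n}\le\xi^n+\xi^{-n}$, we have $|r_n|\le\rho_n\equiv3\xi^n/(1-\xi^n)$. With $Y=z_iz_j^*$,
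\begin{gather}
I\equiv\iint_D\frac{ds_i\,ds_j}{(s_i-\mu_i)(s_j-\mu_j^*)}=2\pi i\big[\ln(1-Ye^{i\theta_k})-\ln(1-Ye^{-i\theta_k})\big]+I_0,\label{log}\\
|I_0|\le4\pi\sum_{n=1}^\infty\frac{2\rho_n+\rho_n^2}{n}.\notag
\end{gather}
The series for $I_0$ converges geometrically, uniformly in the resonance masses and widths. The real part of the logarithmic term is at most $2\pi^2$ in absolute value.

This determines the error made by dropping the interference of narrow scalar resonances. Let $f_k=C_k/(s-\mu_k)$, with $M_k^2$ strictly inside the physical interval, and let $\delta=\arg(C_iC_j^*)$. We take $\gamma=\sqrt{\gamma_i\gamma_j}\to0$ at fixed $\gamma_i/\gamma_j$. Then $\Gamma_{kk}\simeq\pi\mathcal N|C_k|^2w_k/\gamma_k$ and $Y\to e^{i(\varphi_j-\varphi_i)}$, where $w$ and $\varphi$ are evaluated at the resonance masses. Therefore
\begin{equation}\label{ratio}
\frac{\Gamma_{ij}}{\sqrt{\Gamma_{ii}\Gamma_{jj}}}=\frac{2\gamma}{\pi\sqrt{w_iw_j}}\,{\rm Re}\big(e^{i\delta}I\big)\,[1+o(1)] .
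\end{equation}

If $|\varphi_i-\varphi_j|\ne\theta_k$ or $\sin\delta=0$, Eq.~(\ref{log}) shows that this ratio is $O(\gamma)$. Otherwise one logarithm has the argument $\varphi_i'\gamma_i+\varphi_j'\gamma_j+O(\gamma^2)$, where $\varphi'=d\varphi/ds>0$. In that case
\begin{equation}
\frac{|\Gamma_{ij}|}{\sqrt{\Gamma_{ii}\Gamma_{jj}}}\simeq\frac{4|\sin\delta|}{\sqrt{w_iw_j}}\;\gamma\ln\frac{M^2}{\gamma}.
\end{equation}
So the first-order accuracy found for one chain \cite{UK} extends to crossed scalar chains with one exception. It requires a complex relative coupling and bands which meet on a boundary arc where $s_i$ and $s_j$ increase together. This is the familiar kinematics of triangle singularities \cite{CN}.

Finally, consider $H\to ZZ\to e^-(1)e^+(2)e^-(3)e^+(4)$ at tree level with massless leptons and chiral couplings $g_L$, $g_R$. Let $f=[P_Z(s_{12})P_Z(s_{34})]^{-1}$, and let $f'$ be the same function of $s_{14},s_{23}$. The Fierz identity and the Fermi sign give
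\[
\sum|\mathcal M|^2\propto(g_L^4+g_R^4)\,s_{13}s_{24}\,|f+f'|^2+2g_L^2g_R^2\big(\zeta'^2|f|^2+\zeta^2|f'|^2\big).
\]
Here $S=1/4$. For $2e2\mu$ one sets $f'=0$ and $S=1$. At fixed $s_{12},s_{34}$, both $s_{13}s_{24}$ and $\zeta'^2$ average to $(\lambda+12\zeta^2)/36$, where $\lambda=\lambda(M^2,s_{12},s_{34})$. Equations~(\ref{chi}) and (\ref{four}) then give
\begin{equation}
\frac{2\Gamma(4e)}{\Gamma(2e2\mu)}=1+\frac{72\,(g_L^4+g_R^4)}{(g_L^2+g_R^2)^2}\;
\frac{\sum_{l>m\ge0}c_{lm}\big\{{\rm Re}\big(B^0_{lm}[\zeta^2f]\,B^0_{lm}[f]^*\big)+|B^1_{lm}[\zeta f]|^2\big\}}{\langle(\lambda+12\zeta^2)|f|^2\rangle},
\end{equation}
with $B^1_{l0}=0$. This holds for any Higgs mass and any form of $P_Z$ which keeps $f$ square integrable.

\section{Conclusion}

We have extended exact factorization from one decay chain to coherent sums of crossed chains. Equation~(\ref{main}) gives the complete three-particle width for arbitrary spins, propagators and nonzero final masses. Equation~(\ref{four}) does the same for resonance pairs with massless decay products. Each chain enters through its own moments, and the coefficients which join them are explicit and purely kinematical. The neglect of this interference is thus replaced by a convergent series with a proven error bound.

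The method has limits. Massless particles enter Eq.~(\ref{main}) only through the limit $m_k\to0$, in which $\xi\to1$. We have not treated crossed pair decays into massive particles, or crossed four-particle chains of other topologies. Radiative corrections are covered only when they preserve the assumed form of the amplitude.

\appendix
\section{Appendix 1}

Here we prove the three-particle formulae.

\emph{The boundary.} We start from standard kinematics \cite{Kib,DD}. The boundary of $D$ lies on the cubic $G\equiv4\det(p_a\cdot p_b)=0$, in the plane $s_1+s_2+s_3={\rm const}$. For any $i\ne j$,
\begin{equation}\label{cubic}
G=\frac{Q_i(s_i)}{4s_i}-s_i\,\big[s_j-s_j^{\rm mid}(s_i)\big]^2,
\end{equation}
where $s_j^{\rm mid}$ is the midpoint of the section at fixed $s_i$. For positive masses $0\le e_1<e_2<e_3<e_4$, so $Q_i$ has simple zeros. Hence $\partial D$ is a single smooth closed curve on which $\nabla G\ne0$.

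Consider the motion $\dot s_1=\partial G/\partial s_2$, $\dot s_2=-\partial G/\partial s_1$, with $\dot s_3=-\dot s_1-\dot s_2$. It runs along $\partial D$ and never stops. Up to a sign, each $\dot s_i$ is the derivative of $G$ with respect to $s_j$ at fixed $s_i$. On $G=0$, Eq.~(\ref{cubic}) therefore gives
\begin{equation}
\dot s_i^{\,2}=Q_i(s_i),\qquad i=1,2,3 .
\end{equation}
In one circuit each $s_i$ goes once from its minimum to its maximum and back. The half-period is thus $\int_{e_2}^{e_3}ds/\sqrt{Q_i}$ in every channel. The standard reduction of this integral (Ref.~\cite{BF}, formula 254.00) shows that it equals $T$ and that
\begin{equation}\label{sn}
{\rm sn}^2\frac{K\varphi(s)}{\pi}=\frac{(e_3-e_1)(s-e_2)}{(e_3-e_2)(s-e_1)},\qquad
\kappa^2=\frac{(e_3-e_2)(e_4-e_1)}{(e_4-e_2)(e_3-e_1)} .
\end{equation}
We have used $(e_4-e_2)(e_3-e_1)=\Delta$ and $(e_2-e_1)(e_4-e_3)=16Mm_1m_2m_3$.

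Rescale the time to a variable $t$ of period $2\pi$, and let $t_i$ be the point where $s_i$ is minimal. On the boundary, $\varphi_i(s_i)$ is then the distance from $t$ to $t_i$ on the circle.

\emph{The angles.} At $t=t_i$ the particles $j$ and $k$ have equal velocities. With $\sigma=m_j+m_k$, this means $p_k=m_k(p_j+p_k)/\sigma$, and so
\[
s_j-(m_i\pm m_k)^2=\frac{m_k}{\sigma}\big[M^2-(\sigma\pm m_i)^2\big].
\]
Inserting this into Eq.~(\ref{sn}) for channel $j$ gives
\[
{\rm sn}^2\frac{K\varphi_j}{\pi}=\frac{(M+m_k+m_i+m_j)(M+m_k-m_i-m_j)}{(M+m_k+m_i-m_j)(M+m_k-m_i+m_j)} .
\]
By Eq.~(\ref{angles}), the distance between $t_i$ and $t_j$ is therefore $\theta_k$.

The points $t_1,t_2,t_3$ cut the circle into three arcs. If one arc were longer than $\pi$, all three $s_i$ would increase just after its beginning. This is impossible because their sum is constant. The arcs are therefore the distances $\theta_k$, which proves Eq.~(\ref{sumrule}).

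\emph{The series.} The section of $D$ at fixed $\varphi_i$ ends at the boundary points $t=t_i\pm\varphi_i$. Their distances from $t_j$ give the range of $\varphi_j$:
\begin{equation}
|\varphi_i-\theta_k|\le\varphi_j\le\min\{\varphi_i+\theta_k,\;2\pi-\varphi_i-\theta_k\}.
\end{equation}
These are the spherical triangle inequalities. The integral of $\sin n\varphi_j$ over this interval is
\[
\frac{\cos n(\varphi_i-\theta_k)-\cos n(\varphi_i+\theta_k)}{n}=\frac{2\sin n\theta_k\sin n\varphi_i}{n}.
\]
The Fourier sine series of the indicator function of $D$ is therefore
\begin{equation}\label{ind}
\mathbf 1_D=\frac4\pi\sum_{n=1}^\infty\frac{\sin n\theta_k}{n}\,\sin n\varphi_i\,\sin n\varphi_j ,
\end{equation}
and it converges to $\mathbf 1_D$ almost everywhere.

The product of three sines is a combination of four sines, and the partial sums of $\sum_n(\sin nx)/n$ are bounded uniformly in $x$. Hence the partial sums of Eq.~(\ref{ind}) are uniformly bounded. We multiply by $f(s_i)g(s_j)^*$ and integrate over the product of the two physical intervals. Dominated convergence gives Eq.~(\ref{key}).

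\emph{The error bounds.} Since $ds=(T/\pi)\sqrt Q\,d\varphi$, the functions $u_n=\sqrt{2/T}\,\sin n\varphi/\sqrt Q$ form an orthonormal basis for the norm $\|\cdot\|$. The coefficients of $f$ in this basis are $\hat f_n=\sqrt{2/T}\,A_n[f]$. The right side of Eq.~(\ref{key}) becomes
\begin{equation}\label{svd}
\frac{2T}{\pi}\sum_n\frac{\sin n\theta_k}{n}\,\hat f_n\hat g_n^* ,
\end{equation}
and the Cauchy--Schwarz inequality gives Eq.~(\ref{upper}).

For the lower bound, note that $\sin\theta\le|\sin n\theta|+|\sin(n+1)\theta|$. Take $n=1$ and a suitable member of each pair $(2,3),\dots,(2N,2N+1)$. This gives $N+1$ indices with $|\sin n\theta_k|/n\ge\sin\theta_k/(4N+2)$. The span of the corresponding $u_n$ contains a nonzero $f$ on which all $N$ functionals $U_a$ vanish. The approximation is then zero for every $g$. For $\hat g_n=\hat f_n\,{\rm sign}(\sin n\theta_k)$, however, the exact value (\ref{svd}) is at least (\ref{lower}).

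\emph{The Breit--Wigner moments.} By Eq.~(\ref{sn}), $s(\varphi)$ is an even elliptic function of order two, with periods $2\pi$ and $2\pi iK'/K$. It maps the rectangle $0<{\rm Re}\,\varphi<\pi$, $-\pi K'/K<{\rm Im}\,\varphi<0$ conformally onto the lower half-plane. This defines $\varphi(\mu)$ and shows that $\xi<|z|<1$.

The poles of $s(\varphi)$ occur where ${\rm sn}^2(K\varphi/\pi)=(e_3-e_1)/(e_3-e_2)$. This number equals $1/[\kappa^2{\rm sn}^2(K\theta_k/\pi)]$. Since ${\rm sn}(u+iK')=1/(\kappa\,{\rm sn}\,u)$, the poles are at $\varphi=\pm\theta_k-i\pi K'/K$.

Put $v=e^{i\varphi}$ and
\[
\Theta_z(v)=\prod_{l=0}^\infty(1-\xi^{2l}zv)\Big(1-\xi^{2l}\frac zv\Big)\Big(1-\xi^{2l+2}\frac vz\Big)\Big(1-\frac{\xi^{2l+2}}{zv}\Big).
\]
Under $v\to\xi^2v$ this product acquires the factor $(\xi v)^{-2}$, which does not depend on $z$. With $z_\infty=\xi e^{-i\theta_k}$, the ratio $\Theta_z/\Theta_{z_\infty}$ is therefore elliptic. It has the same zeros and poles as $s(\varphi)-\mu$, so the two are proportional.

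For real $\varphi$, expanding the logarithms of the factors gives
\[
\frac{d}{d\varphi}\ln\Theta_z=2\sum_{n=1}^\infty\frac{z^n+\xi^{2n}z^{-n}}{1-\xi^{2n}}\,\sin n\varphi .
\]
The moment is $\int_0^\pi\sin n\varphi\;d\ln(s-\mu)$, and $z_\infty^n+\xi^{2n}z_\infty^{-n}=2\xi^n\cos n\theta_k$. This proves Eq.~(\ref{BW}). The value of $A_n[1]$ follows from $\varphi(\mu)=\varphi(\infty)+\pi/(T\mu)+O(\mu^{-2})$.

\section{Appendix 2}

Here we prove the four-particle formulae. We set $M=1$.

\emph{Kinematics.} Represent a momentum by the matrix $p^0+\mathbf p\cdot\boldsymbol\sigma$. A massless momentum is $\lambda_a\lambda_a^\dagger$ for a two-component spinor $\lambda_a$. Then $s_{ab}=|d_{ab}|^2$, where $d_{ab}=\det(\lambda_a,\lambda_b)$.

In the rest frame of $\Phi$, choose the axis so that $p_1+p_2=X={\rm diag}(x_1,x_2)$ and $p_3+p_4=1-X$. Boosting from the rest frames of the two pairs gives
\begin{align*}
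\lambda_1&=X^{1/2}\binom{\sqrt u}{\sqrt{1-u}\,e^{i\psi}},&
\lambda_2&=X^{1/2}\binom{-\sqrt{1-u}\,e^{-i\psi}}{\sqrt u},\\
\lambda_4&=(1-X)^{1/2}\binom{\sqrt v}{\sqrt{1-v}},&
\lambda_3&=(1-X)^{1/2}\binom{-\sqrt{1-v}}{\sqrt v}.
\end{align*}
Two-particle phase space is isotropic, so $u,v\in[0,1]$ and $\psi\in[0,2\pi]$ are independent and uniform. The remaining measure is proportional to $\lambda^{1/2}(1,s_{12},s_{34})\,ds_{12}ds_{34}$. Both $\lambda^{1/2}$ and the Jacobian to $x_1,x_2$ equal $x_1-x_2$. The normalized measure is thus $12(x_1-x_2)^2dx_1dx_2$.

Introduce
\[
\alpha^2=x_1(1-x_2),\quad\beta^2=x_2(1-x_1),\quad a^2=u(1-v),\quad b^2=v(1-u).
\]
Let $x_1',x_2'$ be the variables of the crossed pairing, so that $x_1'x_2'=s_{14}$ and $x_1'+x_2'-1=s_{14}-s_{23}$. The determinants are
\[
d_{12}d_{34}=-\alpha\beta,\qquad d_{14}=\alpha a-\beta be^{i\psi},\qquad d_{23}=\beta a-\alpha be^{-i\psi}.
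\]
They give
\begin{gather}
x_1'+x_2'-1=(x_1-x_2)(u-v),\qquad x_1'x_2'=\alpha^2a^2+\beta^2b^2-2\alpha\beta\,ab\cos\psi,\label{xp}\\
\varrho\equiv\frac{d_{14}d_{23}}{d_{12}d_{34}}=-\Big[a^2+b^2-ab\Big(\frac\alpha\beta e^{-i\psi}+\frac\beta\alpha e^{i\psi}\Big)\Big].\label{rho}
\end{gather}
The identity $d_{13}d_{24}=d_{12}d_{34}+d_{14}d_{23}$ shows that Eq.~(\ref{chi}) holds with $\varrho=(\zeta'/\zeta)e^{i\chi}$.

\emph{Spin sums.} The spin sum of two polynomial structures is a polynomial in the $s_{ab}$, plus another such polynomial times $\epsilon(p_1,p_2,p_3,p_4)$. The second part is odd under space reflection and averages to zero.

From the spinors one also finds $s_{13}-s_{24}=(x_1-x_2)(u+v-1)$. The map $(u,v)\to(1-v,1-u)$ preserves the measure and $s_{12},s_{34},s_{14},s_{23}$, and it exchanges $s_{13}$ with $s_{24}$. Only the part symmetric in these two invariants survives. That part is a polynomial in $s_{13}+s_{24}=1-s_{12}-s_{34}-s_{14}-s_{23}$ and $s_{13}s_{24}$. Substituting Eq.~(\ref{chi}) and expanding the powers of $\cos\chi$ gives the finite sum stated in Section 3.

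\emph{The crossing operator.} On real symmetric polynomials in $x_1,x_2$ we use the scalar product $(F,H)=\langle\zeta^{2\nu}FH\rangle$. Define
\[
(WH)(x_1,x_2)=\overline{\varrho^{\,\nu}H(x_1',x_2')},
\]
where the bar denotes the average over $u,v,\psi$. The imaginary part of $\varrho^{\,\nu}$ is odd in $\psi$, so
\begin{equation}\label{form}
(F,WH)=\big\langle\zeta^\nu F(x_1,x_2)\,\zeta'^\nu H(x_1',x_2')\cos\nu\chi\big\rangle .
\end{equation}
The exchange of particles 2 and 4 shows that this form is symmetric in $F$ and $H$.

Take $H=(x_1+x_2-1)^j(x_1x_2)^r$. By Eq.~(\ref{rho}), the coefficient of $e^{-in\psi}$ in $\varrho^{\,\nu}$ depends on $x_1,x_2$ only through the factor $(\alpha/\beta)^n$. By Eq.~(\ref{xp}), the coefficient of $e^{in\psi}$ in $(x_1'x_2')^r$ is $(\alpha\beta)^{|n|}$ times a homogeneous polynomial of degree $r-|n|$ in $\alpha^2,\beta^2$. It vanishes for $|n|>r$. Therefore
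\begin{equation}\label{tri}
WH=(x_1-x_2)^j\times\big(\text{a homogeneous polynomial of degree $r$ in }\alpha^2,\beta^2\big).
\end{equation}
This polynomial is symmetric, because $x_1\leftrightarrow x_2$ is compensated in Eqs.~(\ref{xp}) and (\ref{rho}) by $(u,v,\psi)\to(1-u,1-v,-\psi)$.

The symmetric polynomials of degree at most $N$ in each variable are spanned by the above $H$ with $j+r\le N$. Those of total degree at most $N$ are spanned by the $H$ with $j+2r\le N$. Equation~(\ref{tri}) shows that $W$ preserves both families of spaces.

\emph{Eigenfunctions.} Let $q_n$ be the Jacobi polynomials for the weight $[x(1-x)]^\nu$ on $[0,1]$, normalized by $q_n(1)=1$. They satisfy $q_n(0)=(-1)^n$ and $q_n'(1)=n(n+2\nu+1)/(\nu+1)$. The polynomials
\[
H_{lm}=\frac{q_{l-\nu}(x_1)q_{m-\nu}(x_2)-q_{m-\nu}(x_1)q_{l-\nu}(x_2)}{x_1-x_2},\qquad l>m\ge\nu,
\]
are orthogonal, because $\zeta^2=x_1(1-x_1)x_2(1-x_2)$.

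The two families of invariant spaces are spanned by the $H_{lm}$ with bounded $l$ and with bounded $l+m$, respectively. A symmetric operator also preserves the orthogonal complement of each space in the next one. Hence $W$ preserves both $l$ and $l+m$, and every $H_{lm}$ is an eigenfunction.

\emph{Eigenvalues.} At $x_1=x_2=1$ the polynomial (\ref{tri}) vanishes unless $j=r=0$. For $j=r=0$ it is the constant
\[
\overline{\varrho^{\,\nu}}=(-1)^\nu\,\overline{|a-be^{i\psi}|^{2\nu}}=\frac{(-1)^\nu}{\nu+1}.
\]
Indeed, $|a-be^{i\psi}|^2=(1-\cos\vartheta)/2$, where $\vartheta$ is the angle between two independent isotropic directions, so it is uniform on $[0,1]$.

The coefficient of the term $j=r=0$ in any symmetric polynomial $H$ is $H(1,0)$. Thus $(WH)(1,1)=(-1)^\nu H(1,0)/(\nu+1)$. We have
\[
H_{lm}(1,0)=(-1)^\nu\big[(-1)^m-(-1)^l\big],\qquad H_{lm}(1,1)=\frac{(l-m)(l+m+1)}{\nu+1}.
\]
The eigenvalue $(WH_{lm})(1,1)/H_{lm}(1,1)$ is therefore the coefficient $c_{lm}$ of Eq.~(\ref{clm}).

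After normalization, $\zeta^\nu H_{lm}$ becomes
\[
\Psi^\nu_{lm}=\frac{h^\nu_l(x_1)h^\nu_m(x_2)-h^\nu_m(x_1)h^\nu_l(x_2)}{\sqrt{12}\,(x_1-x_2)} .
\]
These functions form a complete orthonormal set because the $h_l^\nu$ do, and $B^\nu_{lm}[f]=\langle f\Psi^\nu_{lm}\rangle$. Equation~(\ref{form}) now proves Eq.~(\ref{four}) for finite combinations of the $\Psi^\nu_{lm}$. Both sides are bounded by $\sqrt{\langle|f|^2\rangle\langle|g|^2\rangle}$, so the equality extends to all square-integrable functions.

It remains to evaluate the average used in Section 4. From $\overline{a^4}=\overline{b^4}=1/9$ and $\overline{a^2b^2}=1/36$,
\[
\overline{\zeta'^2}=\alpha^2\beta^2\,\overline{(a^2+b^2)^2}+(\alpha^4+\beta^4)\,\overline{a^2b^2}=\frac{(x_1-x_2)^2+12\zeta^2}{36}.
\]
The exchange of particles 3 and 4 gives the same value for $\overline{s_{13}s_{24}}$.

\end{document}
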